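\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Time reversal and the pole-shifting threshold\\ for persistently excited linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
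\maketitle

\begin{abstract}
Let $\RC(A,B)$ and $\RD(A,B)$ be the best rates of convergence and divergence that a linear feedback can impose on $\dot x=Ax+\alpha Bu$, $x\in\R^d$, uniformly over the $[0,1]$-valued signals $\alpha$ whose integral on every interval of length $T$ is at least $\mu$. Chitour, Colonius and Sigalotti proved that $\RC(A,B)=\RD(-A,-B)$ under a Lie bracket generating condition. We prove this identity for every pair, and for each feedback separately. We then solve their generalized pole-shifting problem for single-input systems in every dimension: there is a number $\rho_d$ such that, for every controllable pair, $\RC$ is infinite if and only if $\RD$ is, if and only if $\mu/T>\rho_d$. One has $\rho_2=0.2178\ldots$ and $1/d\le 1-\rho_d<6/d$. With several inputs, arbitrary rates are achievable for all values of $\mu/T$ if and only if $B$ has rank $d$, and we find the threshold when $B$ has rank $d-1$.
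\end{abstract}

\section{Introduction}

This paper is about the exponential rates that can be assigned by a constant feedback $u=Kx$ to the system
\begin{equation}\label{sys}
\dot x=Ax+\alpha(t)Bu,\qquad x\in\R^d,\quad u\in\R^m,
\end{equation}
when the measurable signal $\alpha:\R\to[0,1]$ is only known to satisfy the persistent excitation (PE) condition
\begin{equation}\label{PE}
\int_t^{t+T}\alpha(\tau)\,d\tau\ge\mu\qquad\text{for all }t\in\R .
\end{equation}
Here $0<\mu\le T$ are given, and $\G(T,\mu)$ stands for the set of such signals. One may think of an actuator that fails at unknown times but works at least a fraction $\mu/T$ of the time. Each $K$ has a worst-case rate of convergence $\rc(A,B,K)$ and a worst-case rate of divergence $\rd(A,B,K)$. Their suprema over $K$ are denoted by $\RC(A,B)$ and $\RD(A,B)$. When both are infinite, the system has the \emph{generalized pole-shifting property} of \cite{CCS}. For $\mu=T$ this property amounts to controllability.

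The study of \eqref{sys} for $\mu<T$ began in \cite{CCLS}. For controllable single-input pairs, Chitour and Sigalotti \cite{CS} showed that $\RC=+\infty$ when $\mu/T$ is close to $1$. For $d=2$ they also showed that $\RC$ is finite when $\mu/T$ is small, and that $\RC=+\infty$ if and only if $\RD=+\infty$. The extension of the last two facts to $d\geq3$ was left open, as was the dependence of the transition on $A$, $T$ and $d$. Arbitrary rates can be recovered for other classes of signals, such as uniformly Lipschitz ones in the plane \cite{MCS} or random ones \cite{CM}.

The work closest to ours is that of Chitour, Colonius and Sigalotti \cite{CCS}. Their main theorem says that
\begin{equation}\label{dual}
\RC(A,B)=\RD(-A,-B)
\end{equation}
if, for some $K$, the traceless parts of $A$ and $BK$ generate the Lie algebra $\mathrm{sl}(d,\R)$. They also obtain $\rc(A,B,K)=\rd(-A,-B,K)$, and the continuity of the rates, at those $K$ which satisfy a Lie algebra rank condition on projective space. They single out the generalized pole-shifting property, for $d\ge3$ and for several inputs, as an open problem.

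Our first result, Theorem~\ref{th-dual}, removes all these hypotheses: the rates are continuous everywhere, and $\rc(A,B,K)=\rd(-A,-B,K)$ for all $A,B,K$. Identity \eqref{dual} still compares two different systems, so it does not say whether $\RC(A,B)$ and $\RD(A,B)$ are infinite together, nor when this happens. Our main result, Theorem~\ref{th-si}, answers both questions for single-input systems. For each $d\ge2$ there is $\rho_d\in(0,1)$ such that, for all controllable $(A,b)$ and all $T,\mu$,
\[
\RC(A,b)=+\infty\iff\RD(A,b)=+\infty\iff\mu/T>\rho_d .
\]
The threshold thus depends neither on $(A,b)$ nor on $T$, and the rates are finite at the threshold itself. We compute $\rho_2$ and show that $1-\rho_d$ is of order $1/d$. For several inputs, Theorem~\ref{th-mi} shows that both rates are finite for small $\mu/T$ unless $\rank B=d$, and gives the exact threshold when $\rank B=d-1$.

The proofs use traces of monodromy matrices in place of the control sets of \cite{CCS}. Theorem~\ref{th-dual} rests on a Berger--Wang formula \cite{BW} for $\G(T,\mu)$. We derive it from Burnside's theorem, by an argument familiar in the theory of the joint spectral radius (compare \cite{Bochi}). Related formulas for other constrained or impulsive systems are in \cite{Wirth,Dai,Dai2,BS,CDHMS}. For Theorem~\ref{th-si} we replace the constraint \eqref{PE} by a Lagrange multiplier and use extremal norms \cite{RS,Bar}, together with the dilations of \cite{CCLS,CS}. The difficulty is that $K$ is unbounded and may act on several time scales. The key step is a quantitative form of Burnside's theorem that is uniform in $K$.

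Some questions remain. We do not decide whether $\RC$ and $\RD$ are infinite together when $2\le\rank B\le d-2$ and $\mu/T$ lies between the two bounds of Theorem~\ref{th-mi}. When $\rank B=d-1\geq2$, one value of $\mu/T$ is left undecided. For $d\ge3$ we have a variational formula for $\rho_d$ but no closed form.

Section~\ref{s2} fixes the notation. Section~\ref{s3} treats periodic signals and time reversal. Section~\ref{s4} introduces $\rho_d$ and constructs feedbacks with arbitrarily large rates. Sections~\ref{s5} and~\ref{s6} are devoted to the single-input and to the multi-input case.

\section{Problem formulation and preliminaries}\label{s2}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the induced matrix norm. For any other norm $N$, the induced matrix norm is again written $N$. The spectral radius of a matrix $M$ is $r(M)$, and $a(M)$ is the largest real part of its eigenvalues. The canonical basis of $\R^d$ is $e_1,\dots,e_d$, and $J_d$ is the Jordan block with $J_de_1=0$ and $J_de_j=e_{j-1}$ for $j\geq2$.

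\subsection{Convergence and divergence rates}

Let $\U$ be the set of all measurable $\alpha:\R\to[0,1]$. For $A,D\in M_d(\R)$, let $R(t,\alpha)=R(t,\alpha;A,D)$ solve
\[
\dot R=(A+\alpha(t)D)R,\qquad R(0)=\Id .
\]
We use the standard facts that $\U$ and $\G(T,\mu)$ are weak-$\star$ compact and that $R$ is jointly continuous in $(t,\alpha,A,D)$ for this topology (see \cite{CCLS,CK}).

A \emph{piece} is a measurable function $\alpha:[0,t]\to[0,1]$ with $t\ge0$. Its length is $\ell(\alpha)=t$, its mass is $I(\alpha)=\int_0^t\alpha$, and we put $R_\alpha=R(t,\alpha)$. Concatenating pieces multiplies the corresponding matrices.

\begin{definition}[\cite{CS,CCS}]
With $D=BK$, set
\begin{align*}
\rc(A,B,K)&=-\sup_{\alpha\in\G(T,\mu)}\ \sup_{x\ne0}\ \limsup_{t\to+\infty}\frac1t\log|R(t,\alpha)x|,\\
\rd(A,B,K)&=\inf_{\alpha\in\G(T,\mu)}\ \inf_{x\ne0}\ \liminf_{t\to+\infty}\frac1t\log|R(t,\alpha)x|,
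\end{align*}
and $\RC(A,B)=\sup_K\rc(A,B,K)$, $\RD(A,B)=\sup_K\rd(A,B,K)$.
\end{definition}

These quantities are invariant under linear changes of coordinates, and they are nondecreasing in $\mu$. If $(A,B)$ is not controllable, then $\RC$ and $\RD$ are finite, since some eigenvalue of $A+BK$ is independent of $K$.

\subsection{Uniform growth rates and adapted norms}

For $s\ge0$ define
\begin{align*}
\beta(A,D)&=\lim_{t\to+\infty}\frac1t\log\sup_{\alpha\in\G(T,\mu)}\|R(t,\alpha)\|,\\
\lambda(A,D,s)&=\lim_{t\to+\infty}\frac1t\log\sup_{\alpha\in\U}e^{s\int_0^t\alpha}\,\|R(t,\alpha)\| .
\end{align*}
Both classes of signals are shift-invariant. By subadditivity the limits therefore exist and equal the infima over $t>0$, whichever induced norm is used. The number $\lambda(A,D,s)$ is the maximal Lyapunov exponent of the system switching freely between $A$ and $A+D+s\,\Id$. It does not involve $T$ or $\mu$.

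A norm $N$ on $\R^d$ is called \emph{$(\gamma,s)$-adapted} to $(A,D)$ if
\begin{equation}\label{adapted}
N(R_\alpha)\le e^{\gamma\ell(\alpha)-sI(\alpha)}\qquad\text{for every piece }\alpha .
\end{equation}
In this case $\lambda(A,D,s)\le\gamma$. The next lemma gathers standard facts. Item (v) is the usual activation-time estimate for switching between a stable and an unstable mode (compare \cite{ZHYM}).

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The function $\lambda$ is invariant under simultaneous conjugation of $A$ and $D$ and is $1$-Lipschitz in $s$. Moreover $\lambda(\sigma A,\sigma D,\sigma s)=\sigma\lambda(A,D,s)$ for $\sigma>0$, and $\lambda(A,D,s)\ge\max\{a(A),\,s+a(A+D)\}$.
\item[(ii)] If $A$ and $D$ are block triangular for the same decomposition, then $\beta$ and $\lambda$ are the maxima of their values on the diagonal blocks.
\item[(iii)] If $\|R_\alpha\|\le Ce^{\gamma\ell(\alpha)-sI(\alpha)}$ for all pieces, then there is a $(\gamma,s)$-adapted norm with $|x|\le N(x)\le C|x|$. Such a $C$ exists whenever $\gamma>\lambda(A,D,s)$.
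\item[(iv)] Inequality \eqref{adapted} holds as soon as it holds for the pieces identically equal to $0$ or to $1$. A norm that is $(\gamma,s)$-adapted to $(A,D)$ is $(\gamma+N(E),s)$-adapted to $(A+E,D)$.
\item[(v)] $\beta(A,D)\le\lambda(A,D,s)-s\mu/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the definition, by rescaling time and by testing constant signals. For (ii), if the diagonal blocks of the (weighted) fundamental matrix are $O(e^{\gamma t})$ uniformly in $\alpha$, then variation of constants bounds the whole matrix by $O((1+t)^de^{\gamma t})$. For (iii), take $N(x)=\sup_\alpha e^{sI(\alpha)-\gamma\ell(\alpha)}|R_\alpha x|$. The first claim in (iv) holds because piecewise constant $\{0,1\}$-valued pieces are weak-$\star$ dense. The second follows from the first and the Lie product formula. Finally, (v) holds because $\int_0^t\alpha\ge t\mu/T-\mu$ on $\G(T,\mu)$.
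\end{proof}

\section{Growth rates, periodicity and time reversal}\label{s3}

Let $\beta_\#(A,D)$ be the supremum of $\tau^{-1}\log r(R(\tau,\alpha))$ over all $\tau>0$ and all $\tau$-periodic $\alpha\in\G(T,\mu)$. As in \cite{CCS}, we shall turn a signal into a periodic one by inserting intervals on which it equals $1$.

\begin{proposition}\label{bw}
For all $A,D\in M_d(\R)$ one has $\beta(A,D)=\beta_\#(A,D)$.
\end{proposition}

\begin{proof}
Clearly $\beta_\#\le\beta$. If $\mu=T$, the only signal is $\alpha\equiv1$ and equality is Gelfand's formula. Assume $\mu<T$. The definitions and Lemma~\ref{basic}(ii) make sense for complex matrices, and $\beta_\#$ is also the maximum of its values on diagonal blocks. We may therefore assume that $A$ and $D$ are complex and have no nontrivial common invariant subspace in $\C^d$.

The matrices $R_g$, where $g$ runs over the pieces with values in $[\mu/T,1]$, form a semigroup containing $\Id$. Their complex span is thus an algebra. It contains the derivatives at $t=0$ of $e^{t(A+D)}$ and $e^{t(A+(\mu/T)D)}$, hence $A$ and $D$. By Burnside's theorem it is $M_d(\C)$. Choose such pieces $g_1,\dots,g_{d^2}$ with $(R_{g_i})_i$ a basis, and put $H_i=e^{T(A+D)}R_{g_i}e^{T(A+D)}$. The $H_i$ form a basis too, so for some $C$ and all $X\in M_d(\C)$,
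\[
\|X\|\le C\max_i|\Tr(H_iX)|\le Cd\,\max_i r(H_iX).
\]

Fix $\alpha\in\G(T,\mu)$ and $t>0$. Concatenate $\alpha|_{[0,t]}$, the constant $1$ for a time $T$, the piece $g_i$, and again the constant $1$ for a time $T$, and extend periodically. On any interval of length $T$, the resulting signal is bounded below either by a translate of $\alpha$ or by $\mu/T$. So it belongs to $\G(T,\mu)$. Its monodromy matrix is $H_iR(t,\alpha)$, whence
\[
\|R(t,\alpha)\|\le Cd\,\max_i e^{\beta_\#(t+2T+\ell(g_i))} .
\]
This gives $\beta\le\beta_\#$.
\end{proof}

\begin{theorem}\label{th-dual}
For all $0<\mu\le T$ and all $A,B,K$,
\[
\rc(A,B,K)=\rd(-A,-B,K)=-\beta(A,BK).
\]
The functions $\rc$ and $\rd$ are continuous in $(A,B,K)$, and $\RC(A,B)=\RD(-A,-B)$ for every pair $(A,B)$.
\end{theorem}

\begin{proof}
Let $D=BK$. The definition of $\rc$ gives $-\rc(A,B,K)\le\beta(A,D)$, and Floquet theory gives $-\rc(A,B,K)\ge\beta_\#(A,D)$. Next,
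\[
R(t,\alpha;-A,-D)^{-1}=R(t,\alpha(t-\cdot);A,D),
\]
and $\alpha\mapsto\alpha(t-\cdot)$ is a bijection of $\G(T,\mu)$ that preserves $t$-periodicity. Using $|Mx|\ge|x|/\|M^{-1}\|$ we get $\rd(-A,-B,K)\ge-\beta(A,D)$. Floquet theory gives $\rd(-A,-B,K)\le-\beta_\#(A,D)$. Proposition~\ref{bw} now yields the two equalities, and the last claim follows by taking suprema over $K$.

Finally, $\beta$ is an infimum over $t$ of continuous functions of $(A,D)$, while $\beta_\#$ is a supremum of continuous functions. Being equal, they are continuous.
\end{proof}

\section{High-gain feedbacks}\label{s4}

\begin{definition}
For $d\ge1$ let
\[
\rho_d=\inf_{K\in M_{1,d}(\R)}\lambda(J_d,e_dK,1).
\]
\end{definition}

For $\sigma>0$ put $\Delta_{d,\sigma}=\diag(\sigma^{1-d},\dots,\sigma^{-1},1)$. Then
\begin{equation}\label{dil}
\Delta_{d,\sigma}^{-1}J_d\Delta_{d,\sigma}=\sigma J_d,\qquad\Delta_{d,\sigma}e_d=e_d .
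\end{equation}
For $s>0$, the pair $(J_d,e_dK)$ is therefore conjugate to $(sJ_d,se_dK')$ for some $K'$. By Lemma~\ref{basic}(i), which also covers $s=0$,
\begin{equation}\label{homog}
\lambda(J_d,e_dK,s)\ge\rho_ds\qquad\text{for all $K$ and all }s\ge0 .
\end{equation}

\begin{proposition}\label{bounds}
One has $\rho_d\geq0$ and
\[
1\le d(1-\rho_d)\le\bigl(1+\sqrt{2\rho_d}\bigr)^2<6 .
\]
In particular $\rho_1=0$, and $0<\rho_d<1$ for $d\ge2$.
\end{proposition}

\begin{proof}
Write $J=J_d$. Since $a(J)=0$, we have $\rho_d\ge0$. For the first inequality we use the classical Gramian feedback (see \cite{ZDL}, where the trace identity below also appears). Let $M=J+\Id/d$ and
\[
Q^{-1}=\int_0^\infty e^{-tM}e_de_d^\top e^{-tM^\top}dt .
\]
This matrix is positive definite and satisfies $MQ^{-1}+Q^{-1}M^\top=e_de_d^\top$. Multiplying by $Q$ and taking traces gives $e_d^\top Qe_d=2$. Put $N(x)^2=x^\top Qx$, so that $(e_d^\top Qx)^2\le2N(x)^2$, and put $K=-e_d^\top Q/2$. Then
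\[
2x^\top QJx=-\tfrac2dN(x)^2+(e_d^\top Qx)^2\le\bigl(2-\tfrac2d\bigr)N(x)^2,\qquad 2x^\top Q(J+e_dK)x=-\tfrac2dN(x)^2 .
\]
Hence $N$ is $(1-1/d,1)$-adapted to $(J,e_dK)$, and $\rho_d\le1-1/d$.

For the second inequality, let $\rho_d<\eta<1$. Choose $K$ and a norm $N$ that is $(\eta,1)$-adapted to $(J,e_dK)$, and set $A_1=J+e_dK$. For $z>\eta$ the Laplace transform gives
\[
N\bigl((z\Id-J)^{-1}\bigr)\le\frac1{z-\eta},\qquad N\bigl((z\Id-A_1)^{-1}\bigr)\le\frac1{z+1-\eta}.
\]
The difference of these two resolvents has rank at most one, so its trace is at most its norm. The first resolvent has trace $d/z$, and the second has trace at most $d/(z+1-\eta)$. Therefore
\[
\frac dz-\frac d{z+1-\eta}\le\frac1{z-\eta}+\frac1{z+1-\eta},\qquad\text{that is,}\qquad d(1-\eta)\le\frac{z(z+1-\eta)}{z-\eta}+z .
\]
For $z=\eta+\sqrt{\eta/2}$ the last expression equals $(1+\sqrt{2\eta})^2$. Let $\eta$ decrease to $\rho_d$.
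\end{proof}

\begin{lemma}\label{highgain}
Let $V=\im B$. Suppose that there are a matrix $A_0$ and invertible matrices $P_\sigma$, $\sigma\ge1$, such that $P_\sigma V=V$ and $P_\sigma^{-1}AP_\sigma-\sigma A_0$ is bounded. If $\lambda(A_0,D_0,1)<\mu/T$ for some $D_0$ with $\im D_0\subset V$, then $\RC(A,B)=+\infty$.
\end{lemma}

\begin{proof}
Choose $\gamma<\mu/T$ and a norm that is $(\gamma,1)$-adapted to $(A_0,D_0)$. It is $(\sigma\gamma,\sigma)$-adapted to $(\sigma A_0,\sigma D_0)$. By Lemma~\ref{basic}(iv) it is $(\sigma\gamma+C,\sigma)$-adapted to $(P_\sigma^{-1}AP_\sigma,\sigma D_0)$, with $C$ independent of $\sigma$. The matrix $\sigma P_\sigma D_0P_\sigma^{-1}$ has its image in $V$, so it equals $BK_\sigma$ for some $K_\sigma$. Lemma~\ref{basic}(v) gives $\rc(A,B,K_\sigma)\ge\sigma(\mu/T-\gamma)-C$, which tends to $+\infty$.
\end{proof}

\begin{proposition}\label{suff}
Let $(A,B)$ be controllable, with controllability indices $\kappa_1,\dots,\kappa_p$, where $p=\rank B$. If $\mu/T>\max_i\rho_{\kappa_i}$, then $\RC(A,B)=\RD(A,B)=+\infty$.
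\end{proposition}

\begin{proof}
By the Brunovsky normal form \cite{Sontag}, there are coordinates in which $V=\im B$ is spanned by the last basis vectors of the blocks of $A_0=\diag(J_{\kappa_1},\dots,J_{\kappa_p})$, and $A=A_0+E$ with $\im E\subset V$. Take $P_\sigma=\diag(\Delta_{\kappa_1,\sigma},\dots,\Delta_{\kappa_p,\sigma})$. By \eqref{dil}, $P_\sigma^{-1}AP_\sigma-\sigma A_0=EP_\sigma$, which is bounded for $\sigma\geq1$. Let $D_0$ be block diagonal, with blocks $e_{\kappa_i}K_i$ such that $\lambda(J_{\kappa_i},e_{\kappa_i}K_i,1)<\mu/T$. Lemmas~\ref{basic}(ii) and~\ref{highgain} give $\RC(A,B)=+\infty$. The pair $(-A,-B)$ has the same indices, so $\RD(A,B)=\RC(-A,-B)=+\infty$.
\end{proof}

\section{The single-input case}\label{s5}

\subsection{The threshold}

In this section $m=1$, $d\ge2$, and we write $b$ for $B$ and $J$ for $J_d$.

\begin{theorem}\label{th-si}
Let $(A,b)$ be controllable and $0<\mu\le T$. The following are equivalent:
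\begin{enumerate}
\item[(i)] $\RC(A,b)=+\infty$;
\item[(ii)] $\RD(A,b)=+\infty$;
\item[(iii)] $\mu/T>\rho_d$.
\end{enumerate}
Moreover, there is a constant $C_d$, depending only on $d$, such that
\begin{equation}\label{quant}
\max\{\RC(A,b),\RD(A,b)\}\le C_d\Bigl(r(A)+\frac1T\Bigr)\qquad\text{whenever }\mu/T\le\rho_d .
\end{equation}
\end{theorem}

Since $\RC(A+\nu\,\Id,b)=\RC(A,b)-\nu$, the theorem also says when controllability implies stabilizability.

\begin{corollary}
Every controllable single-input pair in dimension $d$ admits a feedback with $\rc>0$ if and only if $\mu/T>\rho_d$.
\end{corollary}

By Proposition~\ref{suff}, (iii) implies (i) and (ii). It remains to prove \eqref{quant}. By Theorem~\ref{th-dual} it is enough to bound $\RC$, and by monotonicity in $\mu$ we may assume that $\mu=\rho T$, where $\rho:=\rho_d\in(0,1)$.

We first normalize the problem. Put the pair in companion form, $A=J+e_dv$ and $b=e_d$, and let $K$ be such that $\rc(A,b,K)>0$. Set $\sigma=-a(A+bK)$. Testing $\alpha\equiv1$ shows that $\sigma\ge\rc(A,b,K)$. Conjugate by $\Delta_{d,\sigma}$ and multiply time by $\sigma$. This preserves the companion form and the ratio $\mu/T$. It divides each of $\rc$, $a(A+bK)$ and $r(A)+1/T$ by $\sigma$. So we may assume that
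\begin{equation}\label{norm}
A=J+e_dv,\quad D=e_dK,\quad A_1:=A+D,\quad a(A_1)=-1,\quad\beta(A,D)<0 .
\end{equation}
With $\eps:=r(A)+1/T$, what we must prove is
\begin{equation}\label{goal}
\beta(A,D)\ge-C\eps .
\end{equation}
In the rest of this section $C$ denotes positive constants that depend only on $d$ and may change from line to line. As $\beta(A,D)\ge a(A_1)=-1$, we may assume that $\eps$ is below any given positive constant depending only on $d$. The entries of $v$ are, up to sign, coefficients of the characteristic polynomial of $A$, so $|v|\le C\eps$. No bound on $K$ is available.

\subsection{Estimates that are uniform in the feedback}

A \emph{connector} is a piece $h$ that equals $0$, $1$, $0$ on three consecutive intervals of lengths $t'\in[0,1]$, $\theta\ge0$, $t\in[0,1]$. Thus $I(h)=\theta$ and $R_h=e^{tA}e^{\theta A_1}e^{t'A}$.

\begin{lemma}\label{trace}
For all $X,Z\in M_d(\R)$,
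\begin{align}
\|X\|&\le C\sup_he^{-I(h)/2}|\Tr(R_hX)|,\label{t1}\\
\|X\|\,\|Z\|&\le C\sup_{h,h'}e^{-(I(h)+I(h'))/2}|\Tr(R_{h'}ZR_hX)|,\label{t2}
\end{align}
where $h$ and $h'$ range over all connectors.
\end{lemma}

\begin{proof}
Let $\nu(X)$ be the supremum in \eqref{t1}. The matrices $e^{tA}$, $t=0,1/d,\dots,(d-1)/d$, are polynomials in $A$ of degree less than $d$, with coefficients depending continuously on $v$. For $v=0$ they form a basis of these polynomials, by Vandermonde's determinant. Hence, for $\eps$ small, each $A^i$ with $0\le i\le2d$ is a linear combination of them with coefficients bounded by $C$. Let
\[
Y=(\Id-A_1)^{-1}=\int_0^\infty e^{-\theta}e^{\theta A_1}d\theta .
\]
Since $\int_0^\infty e^{-\theta}e^{\theta/2}d\theta=2$, it follows that
\begin{equation}\label{t3}
|\Tr(A^iX)|+|\Tr(A^iYA^jX)|\le C\nu(X),\qquad0\le i,j\le2d .
\end{equation}

Let $\chi$ and $p$ be the characteristic polynomials of $A$ and $A_1$. From $\Id-A=Y^{-1}+D$ and $1+KYe_d=\det(\Id+DY)=\chi(1)/p(1)$ we get
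\begin{equation}\label{t4}
(\Id-A)Y(\Id-A)-(\Id-A)=(\Id+DY)D=e_dk,\qquad k:=\frac{\chi(1)}{p(1)}K .
\end{equation}
We claim that $|k|\le C$ and $|k_1|\ge2^{-d-1}$. Every root $\zeta$ of $p$ has $\operatorname{Re}\zeta\le-1$, so
\[
\Bigl|\frac1{1-\zeta}\Bigr|\le\frac12,\qquad\frac12\le\Bigl|\frac{\zeta}{1-\zeta}\Bigr|\le1 .
\]
Hence $|p(1)|\ge2^d$, the polynomial $p(z)/p(1)=\prod_\zeta(z-\zeta)/(1-\zeta)$ has coefficients bounded by $C$, and $|p(0)/p(1)|\ge2^{-d}$. The claim follows, because $\sum_jK_jz^{j-1}=\chi(z)-p(z)$ and the coefficients of $\chi(z)-z^d$ are $O(\eps)$.

The matrix with rows $k,kJ,\dots,kJ^{d-1}$ is triangular, with diagonal entries $k_1$. By the claim, it and its inverse are bounded by $C$. For $\eps$ small the same holds for the matrix with rows $kA^j$, $0\leq j<d$, and for the matrix with columns $A^ie_d$, $0\leq i<d$. By \eqref{t3} and \eqref{t4},
\[
|kA^jXA^ie_d|=|\Tr(A^ie_dkA^jX)|\le C\nu(X),\qquad0\le i,j<d .
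\]
This proves \eqref{t1}.

For \eqref{t2}, choose a matrix $F$ of rank one and norm one with $\|XFZ\|=\|X\|\|Z\|$. Apply \eqref{t1} to $XFZ$, use $|\Tr(R_hXFZ)|=|\Tr(FZR_hX)|\le\|ZR_hX\|$, and apply \eqref{t1} to $ZR_hX$.
\end{proof}

The stability assumption in \eqref{norm} now bounds the flow independently of $K$.

\begin{lemma}\label{apriori}
Every piece $\alpha$ with $\ell(\alpha)-I(\alpha)\le1$ satisfies $\|R_\alpha\|\le C$. Moreover, there is $\ell_0$, depending only on $d$, such that for all $X,Z\in M_d(\R)$,
\begin{equation}\label{t5}
\|X\|\le C\sup_hr(R_hX),\qquad\|X\|\,\|Z\|\le C\sup_{h,h'}r(R_{h'}ZR_hX),
\end{equation}
where $h$ and $h'$ range over the connectors of length at most $\ell_0$.
\end{lemma}

\begin{proof}
Let $L=10/(1-\rho)$. We may assume $T\ge L$. Take $X=R_\alpha$ and $Z=e^{LA_1}$, so that $\|Z\|\ge e^{-L}$. For any connectors $h,h'$, the product $R_{h'}ZR_hX$ is the monodromy matrix of a periodic signal $\tilde\alpha$. Its period is at least $L$, and the integral of $1-\tilde\alpha$ over a period is at most $5$. Over an interval of length $T$ this integral is thus at most $5(T/L+1)\le(1-\rho)T$, so $\tilde\alpha\in\G(T,\mu)$. Since $\beta(A,D)<0$, the product has spectral radius at most $1$, and \eqref{t2} gives $\|R_\alpha\|\le Ce^L$.

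In particular $\|e^{\theta A_1}\|\le C$ for all $\theta\ge0$, so $\|R_h\|\le C$ for all connectors. Hence there is $\Theta$, depending only on $d$, such that the connectors with $I(h)>\Theta$ contribute at most $\|X\|/2$ to the right-hand side of \eqref{t1}. They can be discarded. Likewise, for $\Theta$ large, the pairs with $I(h)+I(h')>\Theta$ can be discarded in \eqref{t2}. Take $\ell_0=\Theta+2$ and use $|\Tr M|\le d\,r(M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-si}}

We prove \eqref{goal} by constructing a periodic signal along which the decay is slow. Put $t_0=T-2\ell_0$ and $\tilde\rho=\mu/t_0$. For $\eps$ small,
\[
t_0\ge T/2,\qquad\rho\le\tilde\rho\le\rho+C\eps,\qquad\tilde\rho\le(1+\rho)/2 .
\]

\medskip\noindent\emph{Step 1: choice of the multiplier.}
Let $F(s)=\lambda(A,D,s)-\tilde\rho s$ for $s\ge0$. Lemma~\ref{apriori} gives $F(0)\le C$, and Lemma~\ref{basic}(i) gives $F(s)\ge(1-\tilde\rho)s-1$. Hence $F$ attains its minimum at a point $s\in[0,C]$, which we fix. The number $\gamma:=\lambda(A,D,s)$ satisfies $|\gamma|\le C$.

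Repeating a piece $\alpha$ periodically shows that $r(R_\alpha)\le e^{\gamma\ell(\alpha)-sI(\alpha)}$. Apply this to $\alpha$ followed by a connector of length at most $\ell_0$. By \eqref{t5} we obtain $\|R_\alpha\|\le Ce^{\gamma\ell(\alpha)-sI(\alpha)}$ for all pieces. So there is a norm $N$, $(\gamma,s)$-adapted to $(A,D)$, with $|x|\le N(x)\le C|x|$. In particular $N(e_dv)\le C\eps$. Lemma~\ref{basic}(iv) and \eqref{homog} give
\[
\rho s\le\lambda(J,D,s)\le\gamma+C\eps,
\]
and therefore
\begin{equation}\label{Fs}
F(s)\ge(\rho-\tilde\rho)s-C\eps\ge-C\eps .
\end{equation}

\medskip\noindent\emph{Step 2: almost extremal pieces with the right mass.}
Define the defect of a piece by
\[
\delta(\alpha)=\gamma\ell(\alpha)-sI(\alpha)-\log N(R_\alpha)\ge0 .
\]
The defect of a concatenation is at least the sum of the defects. Hence restricting a piece to an initial subinterval does not increase its defect.

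Let $w\ge-s$. The limit defining $\lambda(A,D,s+w)$ is an infimum, so by weak-$\star$ compactness there is a piece $\alpha$ of length $t_0$ such that
\[
(s+w)I(\alpha)+\log N(R_\alpha)\ge t_0\,\lambda(A,D,s+w)\ge t_0(\gamma+\tilde\rho w).
\]
The last inequality is $F(s+w)\ge F(s)$. Since $\tilde\rho t_0=\mu$, this reads
\[
0\le\delta(\alpha)\le w\,(I(\alpha)-\mu).
\]
Taking $w=1/t_0$ gives a piece $\alpha_+$ with $I(\alpha_+)\ge\mu$ and $\delta(\alpha_+)\le1$. If $s>0$, taking $w=-\min\{s,1/t_0\}$ gives a piece $\alpha_-$ with $I(\alpha_-)\le\mu$ and $\delta(\alpha_-)\le1$.

If $s>0$, the intermediate value theorem provides $t_1\in[0,t_0]$ such that $\alpha_1=\alpha_+|_{[0,t_1]}$ and $\alpha_2=\alpha_-|_{[0,t_0-t_1]}$ have total mass exactly $\mu$. If $s=0$, let $\alpha_1=\alpha_+$ and let $\alpha_2$ have length zero. In both cases the total length is $t_0$, the total mass is at least $\mu$, and by \eqref{Fs}
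\begin{equation}\label{prod}
N(R_{\alpha_1})N(R_{\alpha_2})\ge e^{\gamma t_0-s\mu-2}=e^{t_0F(s)-2}\ge e^{-C\eps T-2}.
\end{equation}

\medskip\noindent\emph{Step 3: closing the signal.}
By \eqref{t5}, \eqref{prod} and $\eps T\ge1$, there are connectors $h,h'$ of length at most $\ell_0$ such that
\[
r(R_{h'}R_{\alpha_2}R_hR_{\alpha_1})\ge e^{-C\eps T}.
\]
Extend the concatenation of $\alpha_1,h,\alpha_2,h'$ periodically. The period lies in $[T/2,T]$ and the mass of one period is at least $\mu$. Every interval of length $T$ contains a full period, so the signal belongs to $\G(T,\mu)$. Hence $\beta(A,D)\ge-2C\eps$. This proves \eqref{goal} and the theorem. \qed

\section{The multi-input case}\label{s6}

A row vector $c$ with $cB=0$ defines an output $cx$ whose derivative does not depend on $\alpha$. This leads to an extremal problem for polynomials.

\begin{definition}
For $n\ge1$, let $\eta_n$ be the infimum of the $\eta>0$ for which there is a real polynomial $f$ of degree less than $n$ with
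\begin{equation}\label{poly}
f(0)=1,\qquad f'(0)\le\eta-1,\qquad|f(t)|\le e^{\eta t}\quad\text{for all }t\ge0 .
\end{equation}
If $\rank B<d$, let $n(A,B)$ be the minimum of $\dim\operatorname{span}\{c,cA,cA^2,\dots\}$ over all row vectors $c\ne0$ with $cB=0$.
\end{definition}

A polynomial satisfying \eqref{poly} for some $\eta$ satisfies it for all larger $\eta$. For a controllable pair, $2\le n(A,B)\le d$. We also have
\begin{equation}\label{etabounds}
\frac1{1+2e(n-1)^2}\le\eta_n\le\frac1{2n-1}.
\end{equation}
Indeed, Markov's inequality on $[0,1/\eta]$ shows that \eqref{poly} implies $1-\eta\le2e(n-1)^2\eta$. For the upper bound take $f(t)=L_{n-1}(2\eta t)$, where the Laguerre polynomial $L_k$ satisfies $L_k(0)=1$, $L_k'(0)=-k$ and $|L_k(t)|\le e^{t/2}$ for $t\geq0$. The closely related sharp Markov inequality for the weight $e^{-t}$ is studied in \cite{CLM}.

\begin{theorem}\label{th-mi}
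Let $(A,B)$ be controllable, with controllability indices $\kappa_1\ge\dots\ge\kappa_p$.
\begin{enumerate}
\item[(i)] If $\mu/T>\max_i\rho_{\kappa_i}$, and in particular if $\mu/T>1-1/\kappa_1$, then $\RC(A,B)=\RD(A,B)=+\infty$.
\item[(ii)] If $\rank B<d$ and $\mu/T<\eta_{n(A,B)}$, then $\RC(A,B)$ and $\RD(A,B)$ are finite.
\item[(iii)] If $\rank B=d-1$ and $\mu/T>\eta_{n(A,B)}$, then $\RC(A,B)=\RD(A,B)=+\infty$.
\end{enumerate}
\end{theorem}

Item (i) follows from Propositions~\ref{bounds} and~\ref{suff}. Since $n(-A,-B)=n(A,B)$, Theorem~\ref{th-dual} reduces (ii) and (iii) to the statements on $\RC$. We write $n=n(A,B)$ and fix a row vector $c$ that attains the minimum. The next lemma says that if $cx$ decreases quickly, then switching the control off makes it overshoot.

\begin{lemma}\label{off}
Let $0<\eta<\eta_n$. There is $L\ge1$ with the following property. If $s\ge L$, $cx=1$ and $cAx\le-(1-\eta)s$, then $|ce^{hA}x|>e^{\eta sh}$ for some $h\in(0,L/s]$.
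\end{lemma}

\begin{proof}
Otherwise there are $s_j\ge j$ and $x_j$ such that the functions $f_j(t)=ce^{tA/s_j}x_j$ satisfy $f_j(0)=1$, $f_j'(0)\le\eta-1$ and $|f_j(t)|\le e^{\eta t}$ on $[0,j]$. There is a monic polynomial $q$ of degree $n$ with $cq(A)=0$. Hence $f_j$ solves the equation $s_j^{-n}q(s_j\frac d{dt})f=0$, whose coefficients converge to those of $f^{(n)}=0$. The initial data $(f_j(0),\dots,f_j^{(n-1)}(0))$ are bounded: if not, after normalization a subsequence would converge to a nonzero polynomial vanishing on $[0,1]$. So a subsequence of $(f_j)$ converges, in $C^1$ on compact sets, to a polynomial of degree less than $n$ satisfying \eqref{poly}. This contradicts $\eta<\eta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-mi}(ii)]
Choose $\mu/T<\rho'<\eta<\eta_n$, put $U=\rho'T-\mu>0$, and take $L$ from Lemma~\ref{off}. Choose $M>L$ so large that
\[
\omega:=M/U\ge L\qquad\text{and}\qquad\rho'\le\eta\,(1-L/M).
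\]
We show that $\rc(A,B,K)\le\omega$ for every $K$. Suppose instead that $\beta(A,BK)<-\omega$ for some $K$.

Call a piece $\alpha$ of length $t$ \emph{tame} if $\int_{t_1}^{t_2}(\rho'-\alpha)\le U$ whenever $0\le t_1\le t_2\le t$. A tame piece, extended by $1$ to the whole line, belongs to $\G(T,\mu)$. Its \emph{debt} is
\[
u(\alpha)=\max_{0\le t_1\le t}\int_{t_1}^t(\rho'-\alpha)\in[0,U].
\]
For tame $\alpha$ and $|x|\le1$, consider
\[
\Phi(\alpha,x)=\Bigl(1-\frac{u(\alpha)}U\Bigr)^Me^{\omega\ell(\alpha)}\,|cR_\alpha x| .
\]
This tends to $0$ uniformly as $\ell(\alpha)\to\infty$, because $\beta(A,BK)<-\omega$. By weak-$\star$ compactness it attains a positive maximum, at a point $(\alpha,x)$. Let $u=u(\alpha)<U$, and set
\[
s=\frac M{U-u}\ge\omega\ge L,\qquad\xi=\frac{R_\alpha x}{cR_\alpha x}.
\]

Prolong $\alpha$ by the value $1$ for a time $h$. The new piece is tame, with debt $\max\{u-(1-\rho')h,0\}$. As $cB=0$, the right derivative of $\log\Phi$ at $h=0$ is $cA\xi+\omega+(1-\rho')s$ if $u>0$. If $u=0$, it is $cA\xi+\omega=cA\xi+s$. This derivative is nonpositive, so in both cases
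\[
cA\xi\le-(1-\rho')s\le-(1-\eta)s .
\]
By Lemma~\ref{off} there is $h\in(0,L/s]$ with $|ce^{hA}\xi|>e^{\eta sh}$.

Now prolong $\alpha$ by the value $0$ for this time $h$. The debt becomes $u+\rho'h$. Since $\rho'h/(U-u)=\rho'sh/M\le L/M<1$, the new piece is tame. The function $\Phi$ gets multiplied by
\[
\Bigl(1-\frac{\rho'sh}M\Bigr)^Me^{\omega h}|ce^{hA}\xi|>\exp\Bigl(-\frac{\rho'sh}{1-L/M}+\eta sh\Bigr)\ge1,
\]
where we used $\log(1-y)\ge-y/(1-y)$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-mi}(iii)]
Here $\im B=\ker c$. Take $cx,cAx,\dots,cA^{n-1}x$ as the first $n$ coordinates. Then $\im B=\{x_1=0\}$ and
\[
A=\begin{pmatrix}J_n+e_nv&0\\A_{21}&A_{22}\end{pmatrix}.
\]
With $P_\sigma=\diag(\Delta_{n,\sigma},\Id)$ and $A_0=\diag(J_n,0)$, the matrix $P_\sigma^{-1}AP_\sigma-\sigma A_0$ is bounded for $\sigma\geq1$. We apply Lemma~\ref{highgain} with $D_0=\diag(D_1,-\Id)$. Since $\lambda(0,-\Id,1)=0$, it suffices to find $D_1\in M_n(\R)$ whose first row is zero and such that $\lambda(J_n,D_1,1)<\mu/T$.

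Write $J=J_n$ and let $c$ now denote $e_1^\top\in M_{1,n}(\R)$. Fix $\eta\in(\eta_n,\mu/T)$ and $f$ as in \eqref{poly}. Let $y\in\R^n$ be the vector with $ce^{tJ}y=f(t)$. Then $cy=1$ and $\sigma_0:=-cJy\ge1-\eta$. The norm
\[
N(x)=\sup_{t\ge0}e^{-\eta t}|ce^{tJ}x|
\]
satisfies $N(e^{tJ})\le e^{\eta t}$ for $t\geq0$, $N(y)=1$ and $|cx|\le N(x)$. So the projection $\Pi=yc$ has $N(\Pi)\le1$.

For $k>\sigma_0$ put
\[
c_k=\frac{kc+cJ}{k-\sigma_0},\qquad\Pi_k=yc_k,\qquad A_1=-k\,\Id+(k-\sigma_0)\Pi_k,\qquad D_1=A_1-J .
\]
Then $c_ky=1$, so $\Pi_k$ is a projection, and $cA_1=cJ$, so the first row of $D_1$ is zero. The matrix $G_k=\Id+y(c_k-c)$ tends to $\Id$ as $k\to\infty$ and satisfies $G_k\Pi_k=\Pi G_k$. For large $k$, the norm $N_k(x)=N(G_kx)$ therefore satisfies $N_k(\Pi_k)\le1$. The matrix $e^{\sigma_0t}e^{tA_1}$ is a convex combination of $\Id$ and $\Pi_k$, so
\[
N_k(e^{tA_1})\le e^{-\sigma_0t}\le e^{(\eta-1)t}.
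\]
Furthermore $N_k(e^{tJ})\le e^{(\eta+\eps_k)t}$ by the Lie product formula, where $\eps_k=N(G_kJG_k^{-1}-J)\to0$. By Lemma~\ref{basic}(iv), $\lambda(J,D_1,1)\le\eta+\eps_k$, which is less than $\mu/T$ for large $k$.
\end{proof}

\begin{corollary}
A pair $(A,B)$ has the generalized pole-shifting property for all $0<\mu\le T$ if and only if $\rank B=d$.
\end{corollary}

\begin{proof}
If $\rank B=d$, all controllability indices equal $1$ and Theorem~\ref{th-mi}(i) applies. Otherwise, either the pair is not controllable, or Theorem~\ref{th-mi}(ii) applies for small $\mu/T$ by \eqref{etabounds}.
\end{proof}

\begin{corollary}
One has $\rho_2=w/(1+w)=0.2178\ldots$, where $w=0.2784\ldots$ is the solution of $we^w=1/e$.
\end{corollary}

\begin{proof}
A controllable planar single-input pair has $\rank B=d-1$ and $n(A,B)=2$. Comparing Theorems~\ref{th-si} and~\ref{th-mi} gives $\rho_2=\eta_2$. For $n=2$ and $\eta<1$, the best candidate in \eqref{poly} is $f(t)=1-(1-\eta)t$. With $\gamma=\eta/(1-\eta)$, it is admissible if and only if $t-1\le e^{\gamma t}$ for all $t\ge0$. Minimizing over $t$ turns this into $\gamma e^\gamma\ge1/e$.
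\end{proof}

\begin{remark}
Theorems~\ref{th-si} and~\ref{th-mi} cover every pair in dimension $d\le3$. For such pairs, $\RC(A,B)=+\infty$ if and only if $\RD(A,B)=+\infty$, except possibly when $d=3$, $\rank B=2$ and $\mu/T=\eta_{n(A,B)}$.
\end{remark}

\end{document}
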